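\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\gc}{gc}
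\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Simple Lie Pseudoalgebras]{Simple Lie Pseudoalgebras and Their Associative Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for finitely generated simple Lie pseudoalgebras over $U(\g)$, where $\g$ is any nonzero finite-dimensional Lie algebra. Nothing is assumed about growth, gradings, finite modules or distinguished elements. Such a pseudoalgebra consists of vector fields, or is the derived algebra of the skew elements of an associative pseudoalgebra, or is nondegenerate: in every nontrivial module, products of its fields are linearly independent away from the diagonals.

In particular, a finitely generated simple Lie pseudoalgebra with a polynomial identity embeds into an associative one.
\end{abstract}

\maketitle

\section*{Introduction}

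Pseudoalgebras over $H=U(\g)$ were introduced by Bakalov, D'Andrea and Kac \cite{BDK}; for $\dim\g=1$ they are Kac's conformal algebras. The simple Lie pseudoalgebras that are finite over $H$ are classified in \cite{BDK}. They are current algebras or algebras of vector fields. Beyond the finite case a different source of examples appears, namely associative pseudoalgebras such as $\Cend_n$.

Much is known about the associative side. Retakh \cite{Re2} showed that semisimple unital pseudoalgebras come from ordinary algebras with an action of $H^*$, and classified the simple ones under a finiteness condition. Finitely generated simple associative conformal algebras of linear growth were classified by Retakh \cite{Re1} in the unital case and by Kolesnikov \cite{Ko} in general. The corresponding Lie problems \cite{Z1,BKL} turn on one question: must a simple Lie pseudoalgebra come either from vector fields or from an associative pseudoalgebra? We show that for finitely generated pseudoalgebras the answer is yes as soon as products of fields satisfy one linear relation away from the diagonals, and no otherwise.

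We work over $\CC$, and $0<\dim\g<\infty$. A simple Lie pseudoalgebra is assumed to have a nonzero bracket.

\subsection{Fields and degeneracy}
Let $L$ be a Lie pseudoalgebra. The algebra $X=H^*$ consists of functions on the formal group of $\g$. Every $a\in L$ defines a \emph{field} $a(z)$, the distribution $x\mapsto x\ot_H a$ with values in the annihilation algebra $\cA(L)=X\ot_H L$. On a smooth $\cA(L)$-module $M$, for instance on a pseudomodule, we can form the products $a_1(z_1)\cdots a_k(z_k)$. A linear combination of such products is \emph{singular} if it is killed by a power of the ideal of the union of the diagonals $z_i=z_j$.

We call $M$ \emph{degenerate} if, for some $k\ge1$, the map
\[
a_1\ot\dots\ot a_k\mapsto a_1(z_1)\cdots a_k(z_k)
\]
sends a nonzero element of $L^{\ot k}$ to a singular distribution. The pseudoalgebra $L$ is \emph{nondegenerate} if none of its nontrivial smooth modules is degenerate.

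\subsection{The structure theorem}
For a field $F\supset\CC$, let $\cW(F)$ be the pseudoalgebra of vector fields on the product of the formal group and $\operatorname{Spec}F$ (Example~\ref{ex.W}). Thus $\cW(\CC)$ is the pseudoalgebra $W(\g)$ of \cite{BDK}. We call $L$ \emph{uniformly local} if all products $a(z)b(w)$ are singular on the adjoint module.

\begin{theorem}\label{main}
Let $L$ be a finitely generated simple Lie pseudoalgebra over $U(\g)$. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $L$ is uniformly local and embeds into $\cW(F)$ for some field $F$.
\item[(ii)] $L$ is not uniformly local, and $L\cong[K,K]$. Here $K$ is the set of skew elements of a finitely generated associative pseudoalgebra $R$ with an involution, and the only ideals of $R$ stable under the involution are $0$ and $R$.
\item[(iii)] $L$ is nondegenerate.
\end{itemize}
\end{theorem}

In case (ii), either $R$ is simple, or $R=R_1\oplus R_1^{op}$ with $R_1$ simple and $L\cong[R_1,R_1]$. All three cases occur already for conformal algebras.

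\subsection{Associative envelopes and identities}
A Lie pseudoalgebra is \emph{special} if it embeds into the commutator pseudoalgebra of an associative one. Roitman \cite{Ro1} found conformal algebras that are not special, and gave a sufficient condition for speciality in \cite{Ro2}. For simple pseudoalgebras we obtain a criterion, which can be tested on any one nonzero element.

\begin{theorem}\label{mainspecial}
For a simple Lie pseudoalgebra $L$ of countable dimension, the following are equivalent:
\begin{itemize}
\item[(a)] $L$ is special;
\item[(b)] all products of three fields are singular on the adjoint module;
\item[(c)] $L$ has a nontrivial degenerate smooth module.
\end{itemize}
\end{theorem}

Identities produce degeneracy. The next result is in the spirit of Martindale's theorem on rings with a generalized identity \cite{M}.

\begin{theorem}\label{mainid}
A simple Lie pseudoalgebra $L$ of countable dimension is special in each of the following cases:
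\begin{itemize}
\item[(a)] $\cA(L)$ satisfies a nontrivial polynomial identity;
\item[(b)] $L$ is irreducible over $\cA(L)$, and $U(\bar A)$ does not act faithfully on $L$, where $\bar A$ is the image of $\cA(L)$ in $\mathfrak{gl}(L)$.
\end{itemize}
\end{theorem}

Irreducibility in (b) excludes proper current extensions. The second condition in (b) holds, for example, if some nonzero operator in $\bar A$ is algebraic.

\subsection{Earlier work}
Boyallian, Kac and Liberati \cite{BKL} conjectured that the infinite irreducible subalgebras of $\gc_n$ come from associative conformal algebras. De Sole and Kac \cite{DK} treated subalgebras normalized by a Virasoro element, and Zelmanov \cite{Z2} treated algebras containing $\Cur\mathfrak{sl}_2$. Theorem~\ref{main} needs neither such elements nor a finite module.

Our notion of nondegeneracy is modeled on the one of Etingof and Kazhdan for vertex algebras \cite{EK}, and our use of the density theorem parallels that of Li \cite{Li}. The plan of Section~\ref{sec.skew}, to show that the elements with a multiplier property form a Lie ideal, goes back to Herstein \cite{He}.

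Theorem~\ref{main} is a reduction and not a list. Class (i) contains the current algebra of every finitely generated simple Lie algebra. We also do not complete the classification in linear growth; see Conjecture~\ref{conj}.

\subsection{Organization of the paper}
Section~\ref{sec.prelim} sets up the calculus of fields, and Section~\ref{sec.ex} gives examples of the three classes. Theorems~\ref{mainspecial} and~\ref{mainid} are proved in Section~\ref{sec.special}. Section~\ref{sec.skew} treats special pseudoalgebras that are not uniformly local. Section~\ref{sec.local} treats the uniformly local ones and finishes the proof of Theorem~\ref{main}.

\section{Pseudoalgebras and their fields}\label{sec.prelim}

\subsection{Annihilation algebras}
For the basic definitions see \cite{BDK,Re2}. Let $\p_1,\dots,\p_d$ be a basis of $\g$ and $\{\p^I\}$ a PBW basis of $H$. The algebra $X=\CC[[t_1,\dots,t_d]]$ has maximal ideal $\m$, and $\varepsilon\colon X\to\CC$ is evaluation at the origin. The right action $\langle xh,f\rangle=\langle x,fS(h)\rangle$ is by differential operators that commute with left translations of the formal group. The $\p_j$ form an $X$-basis of the formal vector fields.

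For an $H$-module $M$ put $\cA(M)=X\ot_H M$. We write $a(x)=x\ot_H a$ for the \emph{Fourier coefficients} of $a\in M$, so that $(ha)(x)=a(xh)$. A pseudoproduct can be written as $a*b=\sum_i(f_i\ot1)\ot_H c_i$. The product in the annihilation algebra and the $x$-products are then
\begin{equation}\label{eq.prod}
a(x)\,b(y)=\sum_i c_i\big((xf_i)y\big),\qquad a_xb=\sum_i\varepsilon(xf_i)\,c_i .
\end{equation}
In the Lie case the first product is written $[a(x),b(y)]$. For $H$-submodules $M,M'$ of a Lie pseudoalgebra, the span $[M,M']$ of their $x$-products is an $H$-submodule.

Throughout, $L$ is a Lie pseudoalgebra and $A=\cA(L)$. An $A$-module $M$ is \emph{smooth} if for all $a\in L$ and $v\in M$ we have $a(\m^n)v=0$ for large $n$. It is \emph{nontrivial} if $AM\neq0$. Every pseudomodule, in particular $L$ itself, is smooth under $a(x)v=a_xv$.

We use two standard facts about torsion \cite{BDK,Re2}.
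\begin{itemize}
\item[(T1)] An element of an $H$-module whose Fourier coefficients all vanish is torsion.
\item[(T2)] Torsion elements of a pseudomodule are killed by $A$. Hence a simple $L$ is torsion-free.
\end{itemize}

\subsection{Distributions}
Let $X_k$ be the completion of $X^{\ot k}$, the algebra of functions of $k$ points $z_1,\dots,z_k$ of the formal group. An expression such as $\xi=a_1(z_1)\cdots a_k(z_k)$ denotes the linear map
\[
x_1\ot\dots\ot x_k\mapsto a_1(x_1)\cdots a_k(x_k).
\]
Its value at a test function $\phi$ is written $\langle\xi,\phi\rangle$, and $\langle f\xi,\phi\rangle=\langle\xi,f\phi\rangle$.

The values will lie either in $\End M$ for a smooth module $M$, or in an annihilation algebra. In both cases $\xi$ extends canonically to $X_k$. In the first case this is smoothness. In the second, by \eqref{eq.prod}, the value depends only on the class of $\phi$ modulo a power of the ideal of $z_1=\dots=z_k$ in $X_k$, and every class has a representative in $X^{\ot k}$.

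Let $J(z,w)$ be the ideal generated by the differences $t_\nu(z)-t_\nu(w)$. In $X_k$ it is the ideal of the diagonal $z=w$, so it is invariant under simultaneous translations. We say that $z$ and $w$ are \emph{near} in $\xi$ if a power of $J(z,w)$ kills $\xi$. They are near in $[a(z),b(w)]$, and also in $a(z)b(w)$ if $a,b$ lie in an associative pseudoalgebra. We constantly use the inclusion
\begin{equation}\label{eq.triangle}
J(z,w)^{2N}\subset J(z,u)^N+J(u,w)^N .
\end{equation}

By \eqref{eq.prod} and translation invariance,
\begin{equation}\label{eq.xprod}
(a_xb)(y)=\big\langle[a(z),b(w)],\;x(w^{-1}z)\,y(w)\big\rangle .
\end{equation}
Iterating, for $\psi\in X_n$ and $c\in L$ the element $c'=\langle a_1(z_1)\cdots a_n(z_n),\psi\rangle c$ of $L$ satisfies
\begin{equation}\label{eq.iter}
c'(y)=\big\langle[a_1(z_1),\dots[a_n(z_n),c(w)]\dots],\;\psi(w^{-1}z_1,\dots,w^{-1}z_n)\,y(w)\big\rangle .
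\end{equation}
The test functions in \eqref{eq.iter} span $X_{n+1}$ modulo any power of the ideal of $z_1=\dots=z_n=w$.

\begin{lemma}\label{basic}
Let $L$ be simple and generated by a subspace $V$. Let $V(X)\subset A$ be the span of the Fourier coefficients of elements of $V$.
\begin{itemize}
\item[(i)] For $a\in L$ there are finitely many $b_j,c_j\in L$ and $p_j,q_j\in X$ such that
\begin{equation}\label{eq.perfect}
a(y)=\sum_j[b_j(p_j),c_j(q_jy)]\qquad\text{for all }y\in X.
\end{equation}
\item[(ii)] $V(X)$ generates $A$, and $A=[A,A]=[V(X),A]$.
\item[(iii)] An ideal of $A$ that contains $c(X)$ for some $c\ne0$ equals $A$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{eq.xprod} we may replace $x(w^{-1}z)$ by a Taylor polynomial in $t(z)-t(w)$. So $(a_xb)(y)$ is a finite sum $\sum_\alpha[a(t^\alpha),b(q_\alpha y)]$. Since $L=[L,L]$, this gives (i) and $A=[A,A]$.

It also shows that $\{a\in L\mid a(X)\subset P\}$ is a subalgebra, or an ideal, of $L$ whenever $P$ is one in $A$. Hence $V(X)$ generates $A$, and (iii) holds. Finally, $[A,A]=[V(X),A]$ by the Jacobi identity.
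\end{proof}

\subsection{Local modules}
A smooth module is \emph{local} if $z$ and $w$ are near in $a(z)b(w)$ for all $a,b\in L$. Thus $L$ is uniformly local when it is a local module over $A$.

\begin{lemma}\label{ul}
For $a,b\in L$, let $T_N(a,b)\subset A$ be the span of the values of $[a(z),[b(w),g]]$, for $g\in A$, at test functions in $J(z,w)^N$.

If $L$ is uniformly local, then for all $a,b$ we have $T_N(a,b)=0$ for large $N$. Otherwise there are $a,b$ such that every $T_N(a,b)$ contains $c(X)$ for some nonzero $c\in L$.
\end{lemma}

\begin{proof}
The ideal $J$ is translation invariant. So by \eqref{eq.iter}, $T_N(a,b)$ is spanned by the Fourier coefficients of the elements $\langle a(z)b(w),\psi\rangle c$ with $\psi\in J(z,w)^N$ and $c\in L$.
\end{proof}

\begin{lemma}\label{localspecial}
A simple Lie pseudoalgebra with a nontrivial local module $M$ is special.
\end{lemma}

\begin{proof}
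Let $\cF_k$ be the space of linear maps $\xi\colon X_k\to\End M$ such that, for each $v\in M$, the map $\phi\mapsto\langle\xi,\phi\rangle v$ vanishes on a power of the maximal ideal. Make $\cF_1$ an $H$-module by $(h\xi)(x)=\xi(xh)$. Consider the map
\[
H^{\ot k}\ot_H\cF_1\to\cF_k,\qquad f\ot_H\xi\mapsto\Big(\phi\mapsto\xi\big((\phi f)|_{z_1=\dots=z_k}\big)\Big).
\]
By Taylor expansion in the coordinates $z_k^{-1}z_i$, it is injective, and its image consists of the $\eta$ in which all variables are near. If $\eta=\sum_j(f_j\ot1)\ot_H\xi_j$ with independent $f_j\in H^{\ot(k-1)}$, then the span of the $\xi_j$ consists of the \emph{contractions} $y\mapsto\langle\eta,\psi\,y(z_k)\rangle$. Here $\psi$ runs over the functions invariant under simultaneous left translations.

Let $R\subset\cF_1$ be the span of the contractions of all products $a_1(z_1)\cdots a_k(z_k)$ with $a_i\in L$. It is an $H$-submodule, since the action of $H$ on $z_k$ preserves invariant functions. For $\xi,\xi'\in R$, the variables of $\xi(z)\xi'(w)$ are near because $M$ is local, and the contractions of $\xi(z)\xi'(w)$ lie in $R$. This defines an $H$-bilinear product $\xi*\xi'\in H^{\ot2}\ot_H R$. It is associative, since both triple products correspond to $\xi(z_1)\xi'(z_2)\xi''(z_3)$.

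The natural map $L\to R$ is a nonzero homomorphism of Lie pseudoalgebras, so it is injective.
\end{proof}

\section{Examples of simple Lie pseudoalgebras}\label{sec.ex}

\subsection{Vector fields}

\begin{example}\label{ex.W}
Let $F\supset\CC$ be a field and $\w(F)=\Der F\oplus(F\ot\g)$. An element $\xi=\xi_0+\sum_jp_j\ot\p_j$ acts on $X\ot F$ as the derivation
\[
x\ot q\mapsto x\ot\xi_0q+\sum_jx\p_j\ot p_jq .
\]
Both $\w(F)$ and $X\ot\w(F)$ are Lie algebras of derivations of $X\ot F$. The latter is the annihilation algebra of $\cW(F)=H\ot\w(F)$, whose bracket is
\[
[\xi*\eta]=(1\ot1)\ot_H[\xi,\eta]+\sum_j(1\ot\p_j)\ot_Hp_j\eta-\sum_j(\p_j\ot1)\ot_Hq_j\xi
\]
for $\eta=\eta_0+\sum_jq_j\ot\p_j$.

The order of $[x\xi,[y\eta,g]]$ as a differential expression in $x$ and $y$ is bounded independently of $g$. Hence $\cW(F)$ and its subalgebras are uniformly local. Every Lie algebra $\mathfrak s$ embeds into some $\Der F$, and then $\Cur\mathfrak s\subset\cW(F)$.
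\end{example}

\subsection{Skew elements}

\begin{example}\label{ex.skew}
An \emph{involution} of an associative pseudoalgebra $R$ is an $H$-linear anti-automorphism $r\mapsto r^\dagger$ whose square is the identity. The skew elements $K=\{r\mid r^\dagger=-r\}$ form a Lie pseudoalgebra. For the exchange involution of $\Cend_n\oplus\Cend_n^{op}$ we get $K\cong\gc_n$.
\end{example}

\begin{lemma}\label{three}
If $L$ is special, then all products of three fields are singular on $L$.
\end{lemma}

\begin{proof}
Let $L\subset R$. A field $a(z)$ acts on $R$ as the difference of a left and a right multiplication. By associativity, left multiplications commute with right ones, and the variables in a product of two multiplications on the same side are near. Among three multiplications, two are on the same side.
\end{proof}

\subsection{A nondegenerate algebra}

\begin{example}\label{ex.evol}
Let $H=\CC[\p]$ and $C=\CC[u,u',u'',\dots]$. For $P\in C[\lambda]$, let $P_\lambda$ be the derivation $u^{(n)}\mapsto(\lambda+\p)^nP(\lambda)$. These conformal derivations of $C$ form a Lie conformal algebra, with $\p$ acting as $-\lambda$ and
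\[
[P_\lambda Q](\nu)=P_\lambda\big(Q(\nu-\lambda)\big)-Q_{\nu-\lambda}\big(P(\lambda)\big).
\]
Let $L$ be generated by $1,u,u',u'',u^2$. The coefficient of $\lambda$ in $[u''{}_\lambda u^{(n)}]$ is $(n+2)u^{(n+1)}+2\nu u^{(n)}$, so $L$ contains every $u^{(n)}$.

The algebra $L$ is simple. Repeated brackets with $1$ show that a nonzero ideal contains a nonzero $p\in\CC[\lambda]$. It then contains $u$, since $[p_\lambda u^2]=2p(\lambda)u$. The brackets of $u$ with $1$, $u^2$ and the $u^{(n)}$ give the other generators.

Identify the elements quadratic in $u$ with polynomials in $x_1,x_2,y$ symmetric in $x_1,x_2$. Here $u^{(i)}u^{(j)}$ corresponds to the symmetrization of $x_1^ix_2^j$, and $y=\lambda+x_1+x_2$. On this space $u_\lambda$ acts as
\[
e^{\lambda\zeta_1}+e^{\lambda\zeta_2}-e^{\lambda\zeta_3},\qquad \zeta=(\p_{x_1},\p_{x_2},-\p_y).
\]
If $\delta$ is the Vandermonde polynomial in three variables, then $u(z_1)u(z_2)u(z_3)$ takes the value $-6\,\delta(\zeta)^{2N}$ at $\delta^{2N}$, for $N\geq1$. The kernel of this operator has dimension $O(D^2)$ in degrees at most $D$.

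On the other hand, the zeroth product with $u^{(n)}$ is multiplication by $p_n=x_1^n+x_2^n-y^n$. So $L$ contains the polynomial ring $\CC[p_1,p_2,p_3]$, which has cubic growth. Hence $u(z_1)u(z_2)u(z_3)$ is not singular on $L$. By Theorem~\ref{mainspecial}, $L$ is nondegenerate.
\end{example}

\section{Special pseudoalgebras}\label{sec.special}

In this section $L$ is simple of countable dimension, $M$ is a smooth module, and $\cF_k$ is as in the proof of Lemma~\ref{localspecial}. Put $\D_k=\prod_{i<j}J(z_i,z_j)$, so that singular means killed by a power of $\D_k$. For $k=1$ it means zero.

\subsection{Relations between fields}
An element $\theta=\sum\phi\ot a_1\ot\dots\ot a_k$ of $X_k\ot L^{\ot k}$ defines
\[
\xi_\theta=\sum\phi\,a_1(z_1)\cdots a_k(z_k)\in\cF_k .
\]
Let $I_k$ be the set of $\theta$ for which $\xi_\theta$ is singular. For each $i$, let $A$ act on the $i$-th factor $L$. Let $\p\in\g$ act there by
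\[
\phi\ot a_i\mapsto\phi\ot\p a_i-\phi\p\ot a_i,
\]
where $\phi$ is differentiated in $z_i$. These operators preserve $L^{\ot k}$.

\begin{lemma}\label{stable}
Suppose that an ideal $\mathfrak a\subset X_k$ kills $\xi_\theta$, and let $\theta'$ be the result of applying an element of $A$ to the $i$-th factor. Then $\xi_{\theta'}$ is killed by $\mathfrak a\prod_{j\ne i}J(z_i,z_j)^n$ for some $n$.

Consequently, $I_k$ is stable under $A$ and $\g$ acting on any one factor.
\end{lemma}

\begin{proof}
For $b\in L$ write $[b(u),\xi_\theta]=\eta_1+\dots+\eta_k$, where $\eta_j$ has $[b(u),a_j(z_j)]$ in the $j$-th place. For large $N$, the ideal $J(u,z_j)^N$ kills $\eta_j$ for each $j$. Since $\mathfrak a$ kills the sum, $\eta_i$ is also killed by $\mathfrak a\prod_{j\ne i}J(u,z_j)^N$. By \eqref{eq.triangle}, it is killed by $\mathfrak a\prod_{j\ne i}J(z_i,z_j)^{2N}$.

By \eqref{eq.xprod}, if $\theta'$ is obtained by applying $b(x)$, then $\langle\xi_{\theta'},\phi\rangle=\langle\eta_i,x(z_i^{-1}u)\phi\rangle$. This proves the first claim.

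The action of $\p$ differentiates $\xi_\theta$ in $z_i$. A derivative of a distribution killed by $\D_k^n$ is killed by $\D_k^{n+1}$.
\end{proof}

Simplicity says that $L$ is irreducible under $A$ and $\g$ together. Since $\dim L$ is countable, the commutant is $\CC$. By the density theorem,
\begin{equation}\label{eq.irr}
L^{\ot k}\text{ is irreducible under $A$ and $\g$ acting on the separate factors.}
\end{equation}

\begin{lemma}\label{uniform}
Let $M$ be nontrivial and degenerate. There is $k\ge1$ such that all products of $k+1$ fields are singular, but some product of $k$ fields is not.

Moreover, for $b,c\in L$ there is $N$ such that, for all $a_2,\dots,a_k\in L$, the product
\[
b(u)\,c(u')\,a_2(z_2)\cdots a_k(z_k)
\]
is killed by $J(u,u')^N\E^n$ for some $n$. Here $\E$ is the product of the ideals $J$ of all other pairs of these variables.
\end{lemma}

\begin{proof}
By Lemma~\ref{stable} and \eqref{eq.irr}, if $I_l\cap L^{\ot l}\ne0$ then $L^{\ot l}\subset I_l$. Let $k+1$ be the least such $l$. As $M$ is nontrivial, $k\geq1$.

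For fixed $b,c,N$, consider the tensors in $L^{\ot(k-1)}$ with the stated property. They form a subspace, which is nonzero for large $N$. It is stable under $A$ by Lemma~\ref{stable}. It is stable under $\g$ because derivatives in the $z_i$ do not affect $J(u,u')$. Now apply \eqref{eq.irr}.
\end{proof}

\subsection{Construction of a local module}
We keep $k$ fields apart and let $A$ act in a neighbourhood of the first one only.

\begin{proposition}\label{leg}
If $L$ has a nontrivial degenerate module, then it has a nontrivial local module.
\end{proposition}

\begin{proof}
Take $k$ from Lemma~\ref{uniform}. The ideal $\D_k$ is generated by finitely many products of differences $t_\nu(z_i)-t_\nu(z_j)$, with one difference for each pair $i<j$. Choose such a product $\delta$ so that no power of $\delta$ kills a certain product of $k$ fields. Put $Z=X_k[\delta^{-1}]$, and let $W\subset\cF_k[\delta^{-1}]$ be the $Z$-span of all
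\[
\rho\,a_1(z_1)\cdots a_k(z_k)\,\rho',\qquad \rho,\rho'\in U(A).
\]
Then $W\ne0$, and the fields $a_i(z_i)$ in these products commute. By \eqref{eq.prod}, $[b(x),a(z)]$ is an $X$-linear combination of fields. So the products with $\rho=1$ span $W$, and so do those with $\rho'=1$.

Let $O=X_{k+1}[\delta^{-1}]$, where the new variable is $u$ and $H$ acts on $u$. The ideals $\n_i=J(u,z_i)O$ are pairwise comaximal. For $b\in L$ and $\xi\in W$, the choice of $k$ shows that $b(u)\xi$ is killed by a power of $\n_1\cdots\n_k$.

For $\phi\in O$, define $b(\phi)\xi$ by integrating $\phi\,b(u)\xi$ over $u$, that is, by restricting it to test functions independent of $u$. Modulo a power of $\n_1\cdots\n_k$, the function $\phi$ is a polynomial in $t(u)$ over $Z$. Hence $b(\phi)\xi\in W$. By \eqref{eq.prod}, this is an action of the Lie algebra $O\ot_HL$ on $W$.

Choose $e_n\in(\n_2\cdots\n_k)^n$ with $e_n\equiv1\pmod{\n_1^n}$, and put
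\[
b^+(x)\,\xi=b\big(e_n\,x(z_1^{-1}u)\big)\,\xi\qquad(n\gg0).
\]
For given $b$ and $\xi$, the right side is independent of large $n$. The map $x\mapsto x(z_1^{-1}u)$ is an $H$-equivariant algebra homomorphism that takes $\m$ into $\n_1$. Therefore $b(x)\mapsto b^+(x)$ is a smooth action of $A$ on $W$.

This action is local. Given $b,c$, take $N$ from Lemma~\ref{uniform} and $\psi\in J^N\subset X\ot X$. Then $\langle b^+c^+,\psi\rangle\xi$ is the integral over $u,u'$ of
\[
\psi(z_1^{-1}u,z_1^{-1}u')\,e_n(u)\,e_n(u')\cdot b(u)c(u')\xi\qquad(n\gg0).
\]
After $\delta$ is inverted, the function in front lies in $J(u,u')^N\E^n$. Also, $\xi$ is a $Z$-linear combination of products $a_2(z_2)\cdots a_k(z_k)a_1(z_1)\rho'$. So the expression vanishes, and $N$ does not depend on $\xi$.

Replacing $b(u)\xi$ by $-\xi\,b(u)$ gives a second smooth action $b^-(x)$. It is local for the same reason, since modulo distributions killed by a power of $\E$ the fields in $u,u'$ commute with $a_2(z_2),\dots,a_k(z_k)$.

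The function $e_n$ kills $[b(u),a_i(z_i)]$ for $i>1$ and large $n$. So \eqref{eq.xprod} gives
\[
\big(b^+(x)+b^-(x)\big)\,a_1(z_1)\cdots a_k(z_k)=(b_xa_1)(z_1)\,a_2(z_2)\cdots a_k(z_k).
\]
As $L=[L,L]$, the right side is not always zero in $W$. Hence at least one of the two actions is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainspecial}]
Lemma~\ref{three} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Proposition~\ref{leg} and Lemma~\ref{localspecial} give (c)$\Rightarrow$(a).
\end{proof}

\subsection{Proof of Theorem~\ref{mainid}}
In both cases we show that the module $M=L$ is degenerate.

(a) Let $n+1$ be the least degree of a nontrivial multilinear identity of $A$. Write this identity as $f(\ad y_1,\dots,\ad y_n)y_{n+1}$, with $f\ne0$ a multilinear associative polynomial. By \eqref{eq.iter}, (T1) and (T2), a multilinear operator identity holds on the $A$-module $A$ if and only if it holds on $L$. In particular, $f(a_1(z_1),\dots,a_n(z_n))=0$ on $L$.

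By the PBW theorem, $f=\sum_\pi f_\pi$, where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Here $f_\pi$ is a sum of products of multilinear Lie polynomials, one for each block of $\pi$, in a fixed order. Choose $\pi$ with $f_\pi\ne0$ and with the largest number $k$ of blocks.

Mark one index $j$ in each block. Substitute fields $a_i(z_i)$ into a Lie polynomial of that block, and integrate against $x_i(z_j^{-1}z_i)$ over the unmarked variables. By \eqref{eq.iter}, the result is the field of an element of $L$. Since $A$ has no identities of degree at most $n$, these evaluations separate the Lie polynomials of each block. So the $a_i$ and $x_i$ can be chosen in such a way that $f_\pi$ evaluates to a nonzero tensor $\theta\in L^{\ot k}$.

Every other $\pi'$ with $f_{\pi'}\ne0$ has a block that meets two blocks of $\pi$. Hence $f_\pi(a_1(z_1),\dots,a_n(z_n))$ is killed by a power of the product of the $J(z_i,z_{i'})$, with $i,i'$ in different blocks of $\pi$. Variables in the same block are near. By \eqref{eq.triangle}, this distribution is killed by a power of the ideal $\D_k$ of the marked variables. Thus $\theta\in I_k$.

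(b) Let a nonzero element of $U(\bar A)$ of degree $k$ kill $L$; necessarily $k\geq1$. Lift it to $\rho\in U(A)$ of degree $k$, and write the symbol of $\rho$ as a symmetric tensor $\sum g_1\ot\dots\ot g_k$. On $L$ we have
\[
[\dots[\rho,b_1(z_1)],\dots,b_k(z_k)]=0 .
\]
The terms in which two of the $b_i$ are bracketed with the same factor are singular, and fields commute modulo singular terms. Therefore $\sum[g_1,b_1(z_1)]\cdots[g_k,b_k(z_k)]$ is singular.

By \eqref{eq.prod}, $[g,b(z)]$ is the field of an element of $X\ot L$ whose value at the origin is $gb$. We obtain an element of $I_k$ with value $\sum g_1b_1\ot\dots\ot g_kb_k$ at the origin. This is nonzero for suitable $b_i$, so $I_k\ne0$.

Now $L$ is irreducible over $A$, with commutant $\CC$. By Lemma~\ref{stable} and the density theorem, $I_k=\mathfrak a\ot L^{\ot k}$ for a nonzero ideal $\mathfrak a\subset X_k$. Stability under $\g$ shows that $\mathfrak a$ is closed under all partial derivatives. Hence $\mathfrak a=X_k$. \qed

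\section{Pseudoalgebras of skew elements}\label{sec.skew}

In this section $L$ is simple, special and generated by a finite-dimensional subspace $V$.

If $L\subset R_0$, embed $L$ into $R_0\oplus R_0^{op}$ by $a\mapsto(a,-a)$. The subalgebra generated by $L$ is stable under the exchange involution. Factor it by an ideal that is maximal among the stable ideals meeting $L$ trivially. We obtain an associative pseudoalgebra $R$, generated by $L$, with an involution such that $a^\dagger=-a$ on $L$. A nonzero stable ideal of $R$ meets $L$, hence contains $L$ and equals $R$. Let $K$ be the set of skew elements of $R$.

\begin{theorem}\label{herstein}
If $L$ is not uniformly local, then $L=[K,K]$.
\end{theorem}

Put $B=\cA(R)$, and let $G$ be the image of $A$ in $B$. As in Lemma~\ref{basic}, $G$ generates $B$. Put $B_n=G+G^2+\dots+G^n$. The involution of $R$ induces an involution of $B$.

\subsection{Ample subspaces}
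Here test functions are taken from the algebraic tensor powers of $X$. A \emph{string} is a nonempty product $a_1(z_1)\cdots a_n(z_n)$ with $a_i\in L$ and values in $B$. All variables of a string are near.

Consider an expression that contains strings $r,r'$ and some elements of $B$. We say that a statement about it holds \emph{when $r$ is far from $r'$} if it holds for the values at all test functions in $J(r,r')^N$, for some $N$. Here $J(r,r')=J(z,w)$ for a variable $z$ of $r$ and a variable $w$ of $r'$; by \eqref{eq.triangle} the choice of variables does not matter. \emph{The exponent $N$ may depend on the strings, but not on the elements of $B$.} Several such conditions refer to the product of the corresponding ideals.

\begin{definition}
A subspace $P\subset B$ with $[G,P]\subset P$ is \emph{ample} if, for all $a,b\in L$, we have $a(z)\,G\,b(w)\subset P$ when $a(z)$ is far from $b(w)$.
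\end{definition}

When $a(z)$ is far from $b(w)$, both of their products vanish, so
\begin{equation}\label{eq.far}
[a(z),[b(w),g]]=-a(z)\,g\,b(w)-b(w)\,g\,a(z),\qquad g\in G.
\end{equation}

\begin{lemma}\label{ample}
\begin{itemize}
\item[(i)] The subspace $P_0=\{y\in B\mid y-y^\dagger\in G\}$ is ample.
\item[(ii)] If $L$ is not uniformly local, then every ample subspace contains $G$.
\item[(iii)] If $P$ is ample and $r,r'$ are strings, then $rGr'\subset P$ when $r$ is far from $r'$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $(a(z)gb(w))^\dagger=-b(w)ga(z)$, part (i) follows from \eqref{eq.far}. Part (ii) follows from \eqref{eq.far}, Lemma~\ref{ul} and Lemma~\ref{basic}(iii).

We prove (iii) by induction on the lengths of the strings. For $c\in L$,
\[
c(u)\,rgr'=[c(u),rgr']+rgr'\,c(u).
\]
When $r'$ is far from both $r$ and $c(u)$, the first term on the right lies in $P$ and the second vanishes. On the left, $c(u)r$ is a string. So by \eqref{eq.triangle} it is enough that this string be far from $r'$. Letters are added on the right in the same way.
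\end{proof}

For an ample $P$, put
\[
\widehat P=\{y\in B\mid[G,y]\subset P\}.
\]
This subspace contains $P$ and is stable under $\ad G$. Since $V(X)$ generates $G$, an element $y$ lies in $\widehat P$ as soon as $[V(X),y]\subset P$.

\begin{lemma}\label{twostep}
Let $P$ be ample and let $r,m,m',r'$ be strings. Then
\[
r\,G\,mm'\,G\,r'\subset\widehat P
\]
when the string $mm'$ is far from both $r$ and $r'$.
\end{lemma}

\begin{proof}
Put $y=rgm$ and $y'=m'g'r'$ with $g,g'\in G$. We first show that, for large $N$ independent of $g$ and $g'$,
\begin{equation}\label{eq.comm}
[y,y']\in P\quad\text{on}\quad J(r,m)^NJ(m',r')^NJ(m,r')^NJ(m',r)^N .
\end{equation}
Such a test function is a finite sum of products of a test function for $y$ in $J(r,m)^N$ and one for $y'$ in $J(m',r')^N$. Lemma~\ref{ample}(iii), applied to $P$ and to $P_0$, gives $y\in P$ and $y'-y'^\dagger\in G$. So $[y,y'-y'^\dagger]\in P$.

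Up to sign, $yy'^\dagger$ contains the string $mr'^\dagger$, and $y'^\dagger y$ contains the string $m'^\dagger r$. These two products are killed by the last two ideals in \eqref{eq.comm}. So $[y,y'^\dagger]=0$, which proves \eqref{eq.comm}.

For $e\in V$ we have the identity
\[
[e(u),yy']=[e(u)y,\,y']-[y,\,y'e(u)].
\]
Both commutators on the right are of the kind just treated, with $e(u)r$ in place of $r$, or $r'e(u)$ in place of $r'$. As $V$ is finite-dimensional, $yy'\in\widehat P$ on the ideal in \eqref{eq.comm} for large $N$.

Finally, $m$ and $m'$ are adjacent in $yy'$. So by \eqref{eq.triangle}, the last two ideals in \eqref{eq.comm} may be replaced by further powers of the first two.
\end{proof}

The next lemma is the main step. Finite generation enters through $G=[V(X),G]$: every element of $G$, however long, is a sum of commutators with generators, and the position of a generator can be controlled.

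\begin{lemma}\label{mult}
If $P$ is ample, then so is $P'=\{y\in P\mid yG\subset\widehat P\}$.
\end{lemma}

\begin{proof}
The subspace $P'$ is stable under $\ad G$. By \eqref{eq.perfect}, it suffices to show that
\[
y=a(z)a'(z')\,g\,b(w)b'(w')\in P'\qquad(g\in G)
\]
when $a(z)a'(z')$ is far from $b(w)b'(w')$. By Lemma~\ref{ample}(iii), $y\in P$. It remains to show that $yg'\in\widehat P$ for $g'=[e(u),c]$, with $e\in V$, $c\in G$ and an arbitrary test function in $u$.

By \eqref{eq.triangle},
\[
J(z,w)^{3N}\subset J(z,w)^NJ(u,w)^N+J(z,w)^NJ(u,z)^N .
\]
We treat the two summands separately, with $N$ large and independent of $g$ and $c$.

On the first summand $y\,e(u)=0$. Hence
\[
yg'=-a(z)a'(z')\;g\;b(w)b'(w')\;c\;e(u),
\]
which lies in $\widehat P$ by Lemma~\ref{twostep}.

On the second summand $e(u)\,y=0$. Hence
\[
g'y=e(u)\;c\;a(z)a'(z')\;g\;b(w)b'(w'),
\]
which lies in $\widehat P$ by the same lemma. Also $[y,g']\in P$ there, so again $yg'\in\widehat P$.
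\end{proof}

\subsection{Proof of Theorem~\ref{herstein}}
We use twice the following remark. Let $Q\supset B_{n-1}$ be a subspace, $n\geq2$. Then
\begin{equation}\label{eq.sym}
[G,G^{n-1}]\,G\subset Q\quad\Longrightarrow\quad B_n\subset Q .
\end{equation}
Indeed, modulo $Q$ a product of $n$ elements of $G$ is symmetric in its factors. Let $T_i=g_1\cdots[c,g_i]\cdots g_n$ with $c,g_j\in G$. By the hypothesis, the sum of any $n-1$ of the $T_i$ lies in $Q$. Hence each $T_i$ does, and $G=[G,G]$ gives the claim.

Put $P_1=P_0'$ and $P_2=P_1'$. By Lemmas~\ref{ample} and~\ref{mult}, $G\subset P_2$. Thus $G^2\subset\widehat P_1$, that is, $[G,G^2]\subset P_1$. It follows that $[G,G^2]\,G\subset\widehat P_0$. Clearly $B_2\subset P_0$, so \eqref{eq.sym} gives $B_3\subset\widehat P_0$.

For $y\in B_3$ we have $y^\dagger\equiv-y\pmod{B_2}$, so $P_0\cap B_3=B_2$. Therefore $[G,B_3]\subset B_2$. Applying \eqref{eq.sym} with $n=4$ and $Q=B_3$, we get $B=B_3$. Consequently $[G,B]\subset P_0$.

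The skew elements of $P_0$ lie in $G$. So all Fourier coefficients of elements of $[L,K]$ lie in $G$. Since $\cA(R/L)=B/G$, the image of $[L,K]=AK$ in $R/L$ is torsion by (T1). By (T2), $AAK\subset L$. As $A=[A,A]$, we conclude that $[L,K]\subset L$.

The multilinear identity $[rr',s]=[r,r's]+[r',sr]$ holds in any associative pseudoalgebra. It shows that $\{r\in R\mid[Hr,R]\subset[L,R]\}$ is a subalgebra of $R$. This subalgebra contains $L$, so $[R,R]=[L,R]$. Taking skew parts, we get $[K,K]\subset[L,K]\subset L$. The opposite inclusion follows from $L=[L,L]$. \qed

\section{Uniformly local pseudoalgebras}\label{sec.local}

\begin{theorem}\label{vector}
A finitely generated simple uniformly local Lie pseudoalgebra $L$ embeds into $\cW(F)$ for some field $F$.
\end{theorem}

By Lemma~\ref{localspecial}, $L$ is special, and we keep the notation $V,R,B,G,B_n$ of Section~\ref{sec.skew}. With $B_0=0$, the algebra
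\[
\gr B=\CC\oplus\bigoplus_{n\ge1}B_n/B_{n-1}
\]
is a commutative Poisson algebra generated by $G$. The proof splits according to whether all elements of $G$ are nilpotent in $\gr B$.

\subsection{Actions on fields}
Let $\tau\colon X\to F$ be a homomorphism into a field. The functionals $x\mapsto\tau(x\p^I)$ are linearly independent over $F$, as one sees by extending them to $X\ot F$ and evaluating at the monomials $(t-\tau t)^\alpha$. Call their finite linear combinations \emph{tame}. These are also the combinations of the functionals $x\mapsto\tau(x^{(\alpha)})$, where $x^{(\alpha)}$ is a partial derivative in the coordinates $t$. A tame functional that vanishes on polynomials is zero.

Call a derivation $\xi$ of $F$ \emph{tame} if it obeys the chain rule
\[
\xi(\tau x)=\sum_\nu\xi(\tau t_\nu)\,\tau(\p x/\p t_\nu)\qquad\text{for all }x\in X.
\]

\begin{lemma}\label{embed}
Let $A$ act nontrivially on $F$ by derivations. Suppose that each $a\in L$ acts by a finite sum $a(x)=\sum_I\tau(x\p^I)\,\xi_I$ with tame derivations $\xi_I$. Then $L$ embeds into $\cW(F)$.
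\end{lemma}

\begin{proof}
Let $\mu\colon X\ot F\to F$ be given by $\mu(x\ot q)=\tau(x)q$. An element $\zeta\in\w(F)$ with $\mu\zeta=0$ is zero. A tame derivation $\xi$ has a unique lift $\tilde\xi\in\w(F)$ with $\mu\tilde\xi=\xi\mu$.

Put $\iota(a)=\sum_I\p^I\ot\tilde\xi_I$. The $\xi_I$ are determined by $a$, so $\iota\colon L\to\cW(F)$ is well defined and $H$-linear. It satisfies $\mu\circ\iota(a)(x)=a(x)\circ\mu$.

Write $[\iota a*\iota b]-\iota[a*b]=\sum_{I,I'}(\p^I\ot\p^{I'})\ot_H\zeta_{II'}$ with $\zeta_{II'}\in\w(F)$. The preceding relation gives
\[
\sum_{I,I'}\tau(x\p^I)\,\tau(y\p^{I'})\,\mu\zeta_{II'}=0\qquad\text{for all }x,y\in X.
\]
So all $\zeta_{II'}$ vanish. Thus $\iota$ is a nonzero homomorphism, and it is injective.
\end{proof}

\subsection{The non-nilpotent case}

\begin{lemma}\label{nonnil}
If some element of $G$ is not nilpotent in $\gr B$, then there is an action as in Lemma~\ref{embed}.
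\end{lemma}

\begin{proof}
Choose a minimal prime $\mathfrak p$ of $\gr B$ not containing $G$. It is stable under every derivation $D$: the kernel of $q\mapsto e^{sD}q\bmod\mathfrak p[[s]]$ is a $D$-stable prime contained in $\mathfrak p$. So the field of fractions $F$ of $\gr B/\mathfrak p$ is a Poisson field. It is generated by the images $\bar a(x)$ of the Fourier coefficients. Let $a(x)$ act as $\{\bar a(x),\cdot\}$. This action is nontrivial because $A=[A,A]$.

\emph{Step 1: there is $\tau$ such that all the functionals $\bar a$ are tame.}
Extend $\bar a$ linearly to $X\ot F$. Let $Q_a$ be the quotient of $X\ot F$ by the largest ideal on which $\bar a$ vanishes. The form $\bar a(ff')$ on $Q_a$ is nondegenerate.

Fix $b$ with $\bar b\ne0$. Since $z$ and $w$ are near in $a(z)b(w)$, the functional $\bar a\ot\bar b$ vanishes on $\mathfrak j=(X\ot X)\cap J^NX_2$ for some $N$. By nondegeneracy of the forms, $\mathfrak j$ maps to zero in $Q_a\ot_FQ_b$. In particular, $x\ot1-1\ot x$ is nilpotent there for every $x\in X$.

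Let $F'$ be a residue field of $Q_b$ at a maximal ideal, and let $\tau\colon X\to F'$ be the natural map. In characteristic zero $F'\ot_FF'$ is reduced. Taking $a=b$, we get $\tau x\ot1=1\ot\tau x$. So $\tau x\in F$, and $F'=F$.

Now apply the resulting map $Q_a\ot_FQ_b\to Q_a$ to the Taylor remainder
\[
x\ot1-\sum_{|\alpha|<N}\frac1{\alpha!}(t\ot1-1\ot t)^\alpha(1\ot x^{(\alpha)})\in\mathfrak j,
\]
and then apply $\bar a$. We obtain
\begin{equation}\label{eq.tame}
\bar a(x)=\sum_{|\alpha|<N}p_\alpha\,\tau(x^{(\alpha)}),\qquad p_\alpha\in F.
\end{equation}

\emph{Step 2: all Hamiltonian derivations of $F$ are tame.}
For $g\in A$ put
\[
\eta(x)=g(\tau x)-\sum_\nu g(\tau t_\nu)\,\tau(\p x/\p t_\nu).
\]
Then $\eta(xy)=\tau(x)\eta(y)+\eta(x)\tau(y)$, and $\eta$ vanishes on polynomials.

Take $a$ with $\bar a\ne0$. By \eqref{eq.prod} and Step 1, the functional $x\mapsto g(\bar a(x))$ is tame. Applying $g$ to \eqref{eq.tame}, we see that $x\mapsto\sum_\alpha p_\alpha\eta(x^{(\alpha)})$ is tame. It vanishes on polynomials, so it is zero. Substitute $(t-\tau t)^\beta x$ for $x$, where $\beta$ has maximal degree among the indices with $p_\beta\ne0$. The result is $\beta!\,p_\beta\,\eta(x)=0$.

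So $\{q,\cdot\}$ is tame for the generators $q$ of $F$. By the Leibniz rule it is tame for all $q\in F$.

By the two steps,
\[
\{\bar a(x),\cdot\}=\sum_\alpha\tau(x^{(\alpha)})\,\{p_\alpha,\cdot\}+\sum_{\alpha,\nu}\tau(\p x^{(\alpha)}/\p t_\nu)\;p_\alpha\{\tau t_\nu,\cdot\},
\]
which has the required form.
\end{proof}

\subsection{The nilpotent case}

\begin{lemma}\label{bounded}
For $a,b\in L$ and $n\ge1$, we have $a(z)B_nb(w)=0$ when $a(z)$ is far from $b(w)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ul} and \eqref{eq.far}, $a(z)gb(w)=-b(w)ga(z)$ for $g\in G$ when $a(z)$ is far from $b(w)$. Multiply on the left by $e(u)$, with $e\in L$. The right side then vanishes when $e(u)$ is far from $b(w)$. So $e(u)a(z)Gb(w)=0$ when the string $e(u)a(z)$ is far from $b(w)$. By \eqref{eq.perfect}, this proves the case $n=1$.

Let $n>1$. The space $G^n$ is spanned by the products $gy$ with $y\in G^{n-1}$ and $g$ a value of $[e(u),c]$, where $e\in V$ and $c\in G$. Split the test function as in the proof of Lemma~\ref{mult}.

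When $e(u)$ is far from $a(z)$, the case $n=1$ gives $a(z)g=0$. When $e(u)$ is far from $b(w)$, it gives $g\,b(w)=0$. In the latter case $a(z)gy\,b(w)=a(z)[g,y]b(w)$. This vanishes by induction, since $[g,y]\in B_{n-1}$.
\end{proof}

\begin{lemma}\label{nil}
If all elements of $G$ are nilpotent in $\gr B$, then there is an action as in Lemma~\ref{embed}.
\end{lemma}

\begin{proof}
We first show that $B=B_n$ for some $n$. By Lemma~\ref{ul}, there is $N$ such that, for $a,b\in V$, the operator $\ad a(x)\ad b(y)$ on $A$ depends only on $x\ot y$ modulo $J^NX_2$. By Taylor expansion it is a sum of operators $\ad a(t^\alpha)\ad b(y_\alpha)$ with $|\alpha|<N$. Since $A=[V(X),[V(X),A]]$, we obtain finitely many elements $g_1,\dots,g_s\in G$ with
\[
G=[G,g_1]+\dots+[G,g_s].
\]

Choose $l$ with $g_j^l=0$ in $\gr B$ for all $j$. If $q^l=0$ and $D$ is a derivation, then $q^{l-i}(Dq)^{2i-1}=0$ for $1\le i\le l$. This familiar fact of differential algebra follows by induction: apply $D$ and multiply by $Dq$. Hence $[c,g_j]^{2l-1}=0$ for all $c\in G$. By polarization, any product of $2l-1$ elements of $[G,g_j]$ vanishes in $\gr B$. So $B=B_n$ for $n=s(2l-1)$.

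Let $B$ act on $R$ by left multiplications. Choose $v\in R$ with $Gv\ne0$, and put $W=Bv$. The $A$-module $W$ is nontrivial, since $G=[G,G]$. It is spanned by the vectors $\rho\,b(y)v$ with $\rho\in\CC\oplus B$, $b\in V$ and $y\in X$.

Choose $k$ such that $b(\m^k)v=0$ for all $b\in V$. Given $a\in L$, Lemma~\ref{bounded} provides $N'$ such that $J(z,w)^{N'}$ kills all the $a(z)\rho\,b(w)$. Since
\[
\m^{k+N'}\ot X\subset J(z,w)^{N'}+X\ot\m^k,
\]
we get $a(\m^{k+N'})W=0$.

Let $F$ be the field of fractions of the symmetric algebra of $W$, and let $\tau=\varepsilon$. Every derivation of $F$ is tame for this $\tau$. The action of $a(x)$ depends only on a finite jet of $x$ at the origin, so it has the required form.
\end{proof}

Theorem~\ref{vector} follows from Lemmas~\ref{embed}, \ref{nonnil} and~\ref{nil}.

\subsection{Proof of Theorem~\ref{main}}
A finitely generated pseudoalgebra has countable dimension. By Theorem~\ref{mainspecial}, $L$ is nondegenerate if and only if it is not special. If $L$ is special and not uniformly local, Theorem~\ref{herstein} gives (ii). If $L$ is uniformly local, Theorem~\ref{vector} gives (i).

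Cases (i) and (ii) exclude each other. In both of them $L$ is special, by Lemma~\ref{localspecial} in the first, so both exclude (iii). \qed

\subsection{Linear growth}
Theorem~\ref{main} imposes no growth condition, and it gives no lower bound on the growth of a nondegenerate pseudoalgebra. To apply it to the classification of simple Lie conformal algebras of linear growth, one needs the following statement, which we have not been able to prove.

\begin{conjecture}\label{conj}
Let $L$ be a finitely generated simple Lie pseudoalgebra. Suppose that the $H$-span of the products of at most $n$ generators has rank $O(n)$. Then the adjoint module of $L$ is degenerate.
\end{conjecture}

By Theorem~\ref{mainspecial}, it would suffice to find one linear relation away from the diagonals, among products of any number of fields, on any nontrivial smooth module.

\end{document}
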